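# String Field Theory to All Genera from the One-Loop BMN Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the interacting pp wave string Hamiltonian from the complete one-loop dilatation operator of $\mathcal N=4$ super Yang-Mills theory. The derivation covers any fixed number of impurities of all sixteen types, any number of strings, and any finite $g_2=J^2/N$. We prove that the gauge theory dynamics converges to that of a self-adjoint Hamiltonian consisting of a free, a cubic and a contact term. One formula gives the cubic operator insertion for scalars, vectors and fermions. The $Z_2$ symmetry of the background emerges at all genera, and the genus expansion of Euclidean amplitudes converges.

## 1. Introduction

In the limit of Berenstein, Maldacena and Nastase [1], operators of large R-charge $J$ describe closed strings on the pp wave, with couplings $\lambda'=g_{YM}^2N/J^2$ and $g_2=J^2/N$. De Mello Koch, Donos, Jevicki and Rodrigues [2] obtained the three-string vertex of light-cone string field theory (SFT), with its prefactor, from the joining and splitting of loops. Their derivation is of first order in $\lambda'$ and $g_2$ and involves scalar impurities. They left open the inclusion of fermions and covariant derivatives.

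Two lines of work go further. At order $g_2$, the vertex has been matched for any number of scalars [3,4], for pairs of impurities containing vectors [4], and for pairs of fermions [5]. To all orders in $g_2$, the quantum mechanics of two distinct scalar impurities was found in [6]. Spradlin and Volovich [7] showed that its Hamiltonian in the string basis stops at order $g_2^2$, assuming a conjectured form of the inner product. They asked for the extension to fermions and to more impurities. The same truncation occurs in the string bit model [8,9], whose supercharges were constructed to linear order in the fermions.

In this paper we remove the restrictions on the number of impurities, their type and the order in $g_2$ together. We remain at one loop in the Yang-Mills coupling. The result is a convergence theorem for the time evolution at finite $g_2$. Its proof controls multi-string states with arbitrarily short strings, as well as the letters $\bar Z$, $F_{\mu\nu},\dots$ which appear when impurities collide.

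In Sect. 2 we put the finite $N$ Hamiltonian in an exact Hermitian form. Sect. 3 states the limit theorem and gives examples. In Sect. 4 we prove it and compare the vertex with the SFT prefactor. The lattice estimates are derived in an appendix.

## 2. Loop space at finite $N$

We take gauge group $U(N)$. All tensor products and permutations are graded.

The space $V$ of letters is built from two sets of oscillators $A^\dagger_I$, $B^\dagger_{\dot I}$, each with two bosonic and two fermionic components [10]. Its vacuum is the letter $Z$. It is generated from $Z$ by the supercommuting operators $E_\alpha=A^\dagger_IB^\dagger_{\dot I}$, each of which raises the *level* $\Delta_0-J$ by one. The level one letters are the impurities. They span

$$U=\mathbb C^{2|2}\otimes\mathbb C^{2|2},$$

which contains four vectors $D_\mu Z$ (both oscillators bosonic), four scalars (both fermionic) and eight fermions. We call letters of higher level *composite*. At site $i$, let $\nu_i$ project on letters other than $Z$, and $c_i$ on composite letters.

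Our input is Beisert's result [10]. One has $V\otimes V=\bigoplus_{s\ge0}V_s$, where $V_0$ is generated by $Z\otimes Z$. The module $V_s$ starts at level $s$ and has parity $(-1)^s$ under the exchange $P$ of the two letters. The one-loop dilatation operator is $\Delta_0+\frac{g_{YM}^2N}{8\pi^2}D$, with

$$D=-\frac1{2N}h^{AB}_{CD}:\!{\rm Tr}[W_A,\check W^C][W_B,\check W^D]\!:,\qquad h|_{V_s}=2\sum_{n=1}^s\frac1n. \tag{2.1}$$

We write $h^+=\frac12h(1+P)$. At levels zero and one, $h=1-P$ and $h^+=0$.

Fix the total level $M\ge1$ and the number of letters $L\le N$. Since $L-M\le J\le L$, we may use $g=L^2/N$ and $\lambda'=g_{YM}^2N/L^2$ as couplings. Below, $C$ denotes constants which depend only on $M$.

A product of loops is labelled by $\sigma\in S_L$, with letter $i$ followed by letter $\sigma(i)$. A state is a function $\Psi(\sigma)\in V^{\otimes L}$ obeying $\Psi(\pi\sigma\pi^{-1})=\pi\Psi(\sigma)$. We use the planar norm

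$$\|\Psi\|^2=\frac1{(L-1)!}\sum_\sigma|\Psi(\sigma)|^2 .$$

Let $(ij)$ denote left multiplication of $\sigma$ by a transposition, which joins or splits loops. Put $X_j=\sum_{k\ne j}(jk)$, and let $Y_j$ be the same sum acting on the right. Both are Hermitian, with norm less than $L$. Let $\Lambda_{ij}$ project on $\sigma(i)=j$.

The operator (2.1) inserts a $U(N)$ generator on either side of each of two letters $i\neq j$. By the fusion and fission rules:

- insertions before both letters give $(ij)$;
- insertions after both letters give right multiplication by $(ij)$;
- insertions after $i$ and before $j$ give $N\sigma$ if $\sigma(i)=j$, and $(j\,\sigma(i))\sigma$ otherwise, that is, $\Lambda_{ij}(N+X_j)$.

On states, right multiplication by $(ij)$ equals $P_{ij}(ij)$. We thus have the spin bit form [11]

$$D=\sum_{i\ne j}h_{ij}\Lambda_{ij}\Big(1+\frac{X_j}N\Big)-\frac WN,\qquad W=\sum_{i\ne j}h^+_{ij}\,(ij). \tag{2.2}$$

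Up to a constant, the free gauge theory inner product is $\langle\Psi',S\Psi\rangle$. Here $S=\sum_\pi N^{{\rm cycles}(\pi)-L}\pi$ is central in the group algebra [12]. The string basis is reached by conjugating with $S^{1/2}$ [3,9], so we define

$$H_L=L^2S^{1/2}DS^{-1/2},\qquad \Delta-J=M+\frac{\lambda'}{8\pi^2}H_L .$$

This conjugation can be done exactly. Every permutation is uniquely of the form $\pi$ or $\pi(jk)$, with $\pi$ fixing $j$. This gives Jucys' factorization [13]

$$S=S^{(j)}(1+X_j/N),$$

where $S^{(j)}$ is the sum over permutations fixing $j$. By induction both factors are positive. Now $S^{(j)}$ commutes with $X_j$ and with $\Lambda_{ij}$, and $S$ commutes with $W$. Therefore

$$H_L=L^2\sum_{i\ne j}\sqrt{1+X_j/N}\;h_{ij}\Lambda_{ij}\,\sqrt{1+X_j/N}\;-\;gW. \tag{2.3}$$

The square roots are the counterpart, in loop space, of the weights familiar from Young diagram bases [14].

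Formula (2.3) explains why the expansion in $g$ terminates. For a function $\chi$ define the collection of vectors

$$T[\chi]\Psi=\big(h_{ij}^{1/2}\Lambda_{ij}\,\chi(X_j)\Psi\big)_{i\ne j}.$$

When $\sigma(i)=j$ we have $X_j\sigma=\sigma X_i$, and so

$$\Lambda_{ij}\chi(X_j)=\Lambda_{ij}\chi(Y_i). \tag{2.4}$$

Since $h$ annihilates $Z\otimes Z$, we have $h_{ij}\le C(\nu_i+\nu_j)$. Use $X_j$ in the $\nu_j$ term and $Y_i$ in the $\nu_i$ term. With $\sum_i\Lambda_{ij}\le1$, $\sum_j\Lambda_{ij}\le1$ and $\sum_i\nu_i\le M$, this gives

$$\|T[\chi]\|\le C\max_{|x|\le L}|\chi(x)|,$$

with no factor of $L$ from the sum over sites.

Put $T_0=L\,T[1]$ and $T_1=T[x/2L]$. The inequality $|\sqrt{1+x}-1-x/2|\le x^2/2$, valid for $|x|\le1$, now yields

$$\langle\Psi,H_L\Psi\rangle=\|(T_0+gT_1+\rho)\Psi\|^2-g\langle\Psi,W\Psi\rangle,\qquad \|T_1\|\le C,\quad\|\rho\|\le\frac{Cg^2}L. \tag{2.5}$$

All higher string interactions are contained in $\rho$, which vanishes in operator norm in the BMN limit.

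## 3. The string Hamiltonian and examples

A configuration $\Gamma$ of strings consists of $k$ oriented circles. Their lengths $r_1,\dots,r_k$ are the fractions of $p^+$, and we use the measure

$$\int d\mu=\sum_{k\ge1}\frac1{k!}\int\frac{dr_1}{r_1}\cdots\frac{dr_k}{r_k}\,\delta(1-r_1-\dots-r_k).$$

A state is a function $f(\Gamma;x_1,\dots,x_M)\in U^{\otimes M}$, with $x_a\in\Gamma$ and $\|f\|^2=\int d\mu\,d^Mx\,|f|^2$. It is symmetric in the impurities and in the circles. It is also invariant under rotation of each circle, which is level matching.

A *test function* is a smooth state supported where $k$ is bounded and the lengths are bounded below. Test functions are dense in the space $\mathcal D$ of states with square integrable derivatives $\partial_af=\partial f/\partial x_a$.

For $u,v\in\Gamma$, let $\Gamma^{uv}$ be obtained by cutting at $u$ and $v$ and reconnecting the other way. Each cut point stays with the arc following it, so $\Gamma^{uv}$ has the same points as $\Gamma$. This involution preserves $d\mu\,du\,dv$, because a circle with two marked points and two circles with one marked point each carry the same measure $dr_1dr_2$.

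Reconnection just before or just after an impurity defines

$$(K_a^\mp f)(\Gamma;x)=\int dv\,f(\Gamma^{uv};x)\Big|_{u=x_a\mp0},\qquad K_a=K_a^--K_a^+. \tag{3.1}$$

The operators $K_a^\mp$ are self-adjoint, with norm at most one. They act on functions which need not be symmetric in the impurities.

Let $\delta_af=f|_{x_a=u}-f|_{x_a=v}$ be the jump across the interaction point. For a matrix $O$ acting on the flavors of impurities $a$ and $b$, define

$$\mathcal V_{ab}[O](f',f)=\frac12\int d\mu\,du\,dv\prod_{c\ne a,b}dx_c\;\big\langle\delta_a\delta_bf'(\Gamma),\,O\,\delta_a\delta_bf(\Gamma^{uv})\big\rangle. \tag{3.2}$$

On $U\otimes U$, let $\tau$ exchange the two $A$ labels and $\dot\tau$ the two $B$ labels, so that $\tau\dot\tau=P$. The string Hamiltonian is the quadratic form

$$\boxed{\;H(g)=-\sum_a\partial_a^2\;-\;g\sum_{a<b}\mathcal V_{ab}[\tau]\;+\;\frac{g^2}4\sum_aK_a^2\;}\tag{3.3}$$

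We denote its three terms by $H_0$, $gH_1$ and $g^2H_2$.

The cycles of $\sigma$, rescaled by $1/L$, form a configuration $\Gamma_\sigma$. To a test function we assign the lattice state

$$f_L(\sigma)=\frac1{\sqrt{M!\,L^M}}\sum_{i_1,\dots,i_M}f^{\alpha_1\dots\alpha_M}(\Gamma_\sigma;i_1,\dots,i_M)\,E^{(i_1)}_{\alpha_1}\cdots E^{(i_M)}_{\alpha_M}Z^{\otimes L}. \tag{3.4}$$

Coincident sites supply the composite letters. The corresponding gauge theory operator is $S^{-1/2}f_L$.

**Theorem.** *Fix $M$. For every real $g$, the form (3.3) extends to a closed form on $\mathcal D$ which is bounded below, and so defines a self-adjoint operator $H(g)$. If $L,N\to\infty$ with $L^2/N\to g$, then*

$$\langle f'_L,G(H_L)f_L\rangle\longrightarrow\langle f',G(H(g))f\rangle \tag{3.5}$$

*for all test functions $f,f'$ and every bounded continuous function $G$. In particular one may take $G(H)=e^{-itH}$.*

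Before the proof we look at two impurities. Let $|n,w\rangle$ be a single string with modes $n,-n$ and flavor $w\in U\otimes U$. Let $|m,w';y\rangle$ have modes $m,-m$ on a string of length $y$, together with an empty string, and normalize it to $\delta(y-y')$. Take $m,n\neq0$.

The double jump of $e^{2\pi in(x_1-x_2)}$ is $4\sin^2\pi ny$. That of the normalized two-string mode is $1/y$. Hence

$$\frac{\lambda'}{8\pi^2}\langle m,w';y|H_1|n,w\rangle=-\lambda'\sqrt{\frac{1-y}y}\,\frac{\sin^2\pi ny}{2\pi^2}\,\langle w'|\tau+\dot\tau|w\rangle. \tag{3.6}$$

Let $v_i=+1$ for the four scalar directions and $v_i=-1$ for the four vector directions. On two vectors, $\tau+\dot\tau$ equals $2$ on the symmetric traceless part, $-2$ on the trace and $0$ on the antisymmetric part. On two scalars the signs are reversed, since the oscillators are fermionic. A scalar and a vector are turned into two fermions. The bosonic matrix elements are therefore

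$$-2\langle kl|\tau+\dot\tau|ij\rangle=(v_i+v_j)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-(v_i+v_k)\delta_{ij}\delta_{kl}. \tag{3.7}$$

For distinct scalars, (3.6) is the coupling of [2,9]. The last term of (3.7) is the singlet contribution of [3]. The opposite sign for vectors and the zero for mixed pairs were found in [4].

For two fermions of the same chirality, $\tau+\dot\tau$ is spin exchange minus R-symmetry exchange. Its diagonal element is $-1$ if only the spin labels differ, $+1$ if only the R-symmetry labels differ, and zero otherwise. These are the amplitudes (4.6)–(4.9) of [5].

To illustrate the contact term, apply $K_1$ to $e^{2\pi in(x_1-x_2)}$. The two impurities end either on the same string or on different strings. The two cases give

$$\int_0^1dy\,\Big[4y(1-y)\sin^2\pi ny+\frac{4\sin^4\pi ny}{\pi^2n^2}\Big]=\frac13+\frac5{2\pi^2n^2}.$$

This is the coefficient $B_{nn}$ in the contact term $\lambda'g^2B_{nn}/16\pi^2$ of [3,9].

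## 4. Lattice strings and the continuum vertex

Write $\mathcal E(\Psi)=\|T_0\Psi\|^2$ for the planar energy, and $\ell_i$ for the length of the loop through site $i$. Let $W_\eta$ be the part of $W$ which splits a loop so that the shorter piece has length at most $\eta L$. Then $W=W_1+W_1^\dagger$. The appendix proves, for $0<\epsilon,\eta\le1$,

$$\sum_i\langle\Psi,\ell_ic_i\Psi\rangle\le C\big(\epsilon^{-1}\|\Psi\|^2+\epsilon\,\mathcal E(\Psi)\big), \tag{4.1}$$

$$|\langle\Phi,W_\eta\Psi\rangle|^2\le C\eta\,\big(\epsilon^{-1}\|\Phi\|^2+\epsilon\,\mathcal E(\Phi)\big)\,\mathcal E(\Psi). \tag{4.2}$$

Thus $W$ is bounded by an arbitrarily small multiple of $\mathcal E$ plus a constant. Together with (2.5), this gives

$$\mathcal E(\Psi)\le2\langle\Psi,H_L\Psi\rangle+C_g\|\Psi\|^2 \tag{4.3}$$

uniformly in $L$, for bounded $g$.

We will take the limit of $\langle u_L,H_Lf_L\rangle$, where $f$ is a test function and $u_L$ is any sequence with bounded norm and bounded $\mathcal E$.

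**Smooth states.** Counting permutations by cycle lengths shows that $\frac1{(L-1)!}\sum_\sigma$ is a Riemann sum for $\int d\mu$. A bounded sequence of lattice functions converges *weakly* if its pairings with sampled test functions converge. It converges *strongly* if the norms converge as well. The pairing of a weakly and a strongly convergent sequence converges. In these definitions we do not impose symmetry in the impurities.

The components of $\Psi$ without composite letters, multiplied by $(L^M/M!)^{1/2}$, define a wave function $\hat\Psi(\sigma;i_1,\dots,i_M)$ on distinct sites. For $\Psi=f_L$ this is $f$. Every component of $f_L$ is $O(L^{-M/2})$, and only $O(L^{M-1})$ of them contain a composite letter. Hence $\|f_L\|\to\|f\|$.

Call a component of $T[\chi]\Psi$ *regular* if there is no composite letter and the bond $i$, $j=\sigma(i)$ carries one $Z$ and one impurity $a$. On such a bond $h=1-P$. Using (2.4), the regular components are

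$$T_0:\;\;L\big[\hat\Psi|_{x_a=j}-\hat\Psi|_{x_a=i}\big],\qquad T_1:\;\;\frac1{2L}\big[X_j\hat\Psi|_{x_a=j}-Y_i\hat\Psi|_{x_a=i}\big]. \tag{4.4}$$

For $f_L$ these are a difference quotient for $\partial_af$ and a Riemann sum for $\frac12K_af$.

The other components are negligible. Consider first $T_0f_L$. If all arguments of $f$ lying on the bond are set equal to $i$, the generators enter only through $E^{(i)}+E^{(j)}$, and $h_{ij}$ annihilates the result. Each component is therefore $O(L^{-M/2})$. There are $O(L^{M-1})$ nonzero irregular components, so their squared norm is $O(1/L)$.

The same count applies to $T_1f_L$ where all loops are longer than $\eta L$. For small $\eta$, a shorter loop arises from the support of $f$ only through the at most $2\eta L$ transpositions which cut near the given site. By Cauchy-Schwarz these contribute at most $C\eta\|f_L\|^2$ to the squared norm. We conclude that, strongly,

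$$T_0f_L\to(\partial_af)_a,\qquad T_1f_L\to\big(\tfrac12K_af\big)_a. \tag{4.5}$$

**States of bounded energy.** Restrict to a compact set of string configurations, so that all loops are long. Extend $\hat u_L$ to coincident sites by assigning its value at distinct sites a distance at most $M$ away.

Two configurations of distinct sites at bounded distance are related by a bounded number of exchanges of neighboring letters. Each exchange changes $\hat u_L$ by a component of $(1-P_{k,\sigma(k)})u_L$, and $(1-P)^2\le2h$. The lattice gradient of the extension therefore has squared norm at most $C\mathcal E(u_L)$. The constant does not depend on the compact set.

Along a subsequence, $\hat u_L$ converges weakly to some $u\in\mathcal D$. By summation by parts, the regular components of $T_0u_L$ converge weakly to $\partial_au$. Moving the Hermitian operators $X_j,Y_i$ onto the test function shows that those of $T_1u_L$ converge weakly to $\frac12K_au$.

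The values $\hat u_L(i,\sigma(i),\dots)$ converge weakly to the restriction of $u$ to $x_1=x_2$. To see this, multiply $\hat u_L$ by a smooth cutoff in $x_2-x_1$, and write the boundary value as the sum of the lattice derivative in $x_2$.

**The term $W$.** Put $\Pi=\frac14(1+\tau)(1+\dot\tau)$ and $\gamma(w)=w^{\alpha\beta}E_\alpha E_\beta Z$. The map $\gamma$ is onto the level two letters. Each pair of identical oscillators gives a factor two in the squared norm, so $|\gamma(w)|=2|\Pi w|$.

With the other impurities held fixed, the level two part of $f_L$ on sites $i,j$ is proportional to

$$\psi=\gamma(f_{ii})\otimes Z+Z\otimes\gamma(f_{jj})+2f_{ij},\qquad f_{ij}=f(i,j,\dots). \tag{4.6}$$

For a unit vector $w$ in the range of $\Pi$, define the orthonormal vectors

$$e_0=w,\qquad e_1=\tfrac12\gamma(w)\otimes Z,\qquad e_2=\tfrac12Z\otimes\gamma(w).$$

The kernel of $h$ at level two consists of the vectors (4.6) with $f_{ii}=f_{jj}=f_{ij}$. Its orthogonal complement among symmetric vectors is spanned by the vectors $(e_1+e_2-2e_0)/\sqrt6$. These must lie in $V_2$, where $h=3$. The component of $\psi$ along such a vector is $\frac2{\sqrt6}\langle w,\delta_1\delta_2f\rangle$. Hence

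$$\langle\psi',h^+\psi\rangle=2\,\langle\delta_1\delta_2f',\Pi\,\delta_1\delta_2f\rangle. \tag{4.7}$$

The same parametrization applies to $u_L$, and defines $\Pi\hat u_L(i,i,\dots)$ from its composite components. The vector $e_1-e_0$ is orthogonal to $\ker h$, so

$$\big\|\Pi\hat u_L(i,i,\dots)-\Pi\hat u_L(i,\sigma(i),\dots)\big\|^2\le\frac CL\,\mathcal E(u_L)$$

in the norm of the diagonal, which has weight $L^{1-M}$ per point. The composite amplitude thus converges weakly to the restriction of $\Pi u$ to the diagonal.

Now remove $W_\eta+W_\eta^\dagger$ from $\langle u_L,Wf_L\rangle$. By (4.2), this changes it by $O(\eta^{1/2})$ uniformly in $L$. What remains is supported on a compact set of configurations. There $\sum_{i\neq j}\langle u_L,h^+_{ij}u_L\rangle$ is bounded, by (A.1) and (4.1).

Some components of $f_L$ have level above two on the pair $i,j$, or level two on the pair and a composite letter elsewhere. Summed over $i,j$, their squared norm is $O(L^2L^{M-3}L^{-M})$, so they drop out. For the rest we use (4.7). Choosing two of the $M$ generators in each state gives the factor

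$$\binom M2^2\frac{(M-2)!}{M!}=\frac{M(M-1)}4 .$$

Letting $L\to\infty$ and then $\eta\to0$, we obtain

$$\langle u_L,Wf_L\rangle\to\mathcal W(u,f),\qquad \mathcal W=\sum_{a\ne b}\mathcal V_{ab}[\Pi]. \tag{4.8}$$

Here $\mathcal W$ on $\mathcal D$ is the limit as the cutoff $\eta$ is removed. The limit exists because (4.2), applied to sampled test functions, passes to the continuum and extends to $\mathcal D$ by density.

**The limit Hamiltonian.** Combining (2.5), (4.5) and (4.8) gives

$$\langle u_L,H_Lf_L\rangle\to\sum_a\Big\langle\big(\partial_a+\tfrac g2K_a\big)u,\big(\partial_a+\tfrac g2K_a\big)f\Big\rangle-g\,\mathcal W(u,f). \tag{4.9}$$

The $K_a$ are bounded and $\mathcal W$ obeys the continuum form of (4.2). The interaction in (4.9) therefore has relative form bound zero with respect to $H_0$. The form is then closed and bounded below on $\mathcal D$, and defines a self-adjoint operator ([15], Ch. VI).

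To identify it with (3.3), take test functions and symmetrize (3.1) in $u$ and $v$:

$$\langle f',K_af\rangle=\frac12\int d\mu\,du\,dv\prod_{c\ne a}dx_c\,\langle\delta_af'(\Gamma),\delta_af(\Gamma^{uv})\rangle .$$

If $F'$ is smooth on $\Gamma$ and $F$ is smooth on $\Gamma^{uv}$, their product jumps only at $u$ and $v$. Adding the two jumps gives

$$\int dx\,\partial_x\langle F',F\rangle=-\langle\delta F',\delta F\rangle .$$

Level matching implies $\partial_af=-\sum_{b\ne a}\partial_bf$, and likewise for $f'$. It follows that

$$\langle\partial_af',K_af\rangle+\langle K_af',\partial_af\rangle=\sum_{b\ne a}\mathcal V_{ab}[1](f',f).$$

The cubic term of (4.9) is thus $\frac g2\sum_{a\ne b}\mathcal V_{ab}[1-2\Pi]$. The double jump $\delta_a\delta_bf$ is symmetric in the two flavors, and on symmetric tensors $1-2\Pi=-\tau$. This is (3.3).

Finally, take a test function $F$, a nonreal $z$, and $u_L=(H_L-z)^{-1}F_L$. Both $\|u_L\|$ and $\langle u_L,H_Lu_L\rangle$ are bounded, so $\mathcal E(u_L)$ is bounded by (4.3). By (4.9), every weak limit $u$ satisfies

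$$H(g)(u,f)-\bar z\langle u,f\rangle=\langle F,f\rangle$$

for all test functions $f$. Hence $u=(H(g)-z)^{-1}F$.

The Stieltjes transforms of the spectral measures of $F_L$ therefore converge, and so do their total masses. This implies weak convergence of the measures. Polarization gives (3.5) and completes the proof.

**Comparison with the SFT prefactor.** Consider a string of length one splitting into strings of lengths $\alpha_1=y$ and $\alpha_2=1-y$. Put the interaction points at $\pm y/2$, and define

$$s_n=\frac{\sin\pi ny}\pi,\qquad t_1=\frac1{\sqrt y},\qquad t_2=-\frac1{\sqrt{1-y}}.$$

An incoming mode $n$ has jump $2\pi is_n$. An outgoing mode $m$ on string $r$, with its phase fixed at the interaction point, has jump $t_r$. Their overlap is $N^{r3}_{mn}=t_rs_n/q$, where $q=n-m/\alpha_r$. For arbitrary states, (3.2) therefore gives

$$\frac{\lambda'}{8\pi^2}\langle2|H_1|1\rangle=\frac{\lambda'}2\sqrt{y(1-y)}\sum s_ns_{n'}t_rt_{r'}\,\langle kl|\tau+\dot\tau|ij\rangle\prod N^{r3}. \tag{4.10}$$

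The sum is over an incoming pair of flavors $i,j$, an outgoing pair of flavors $k,l$, and all flavor-preserving contractions of the remaining impurities. Fermions carry the usual signs.

For bosonic external states, the SFT vertex [16,9] is $-\frac12y(1-y)\mathcal P|V\rangle$, with

$$\mathcal P=\sum_{r,n,i}\frac{v_i\,\omega_{n(r)}}{\mu\alpha_r}\,a^{i\dagger}_{n(r)}a^i_{-n(r)},\qquad\omega_{n(r)}=\sqrt{n^2+\mu^2\alpha_r^2},\qquad\alpha_3=-1,\quad\mu^{-2}=\lambda' .$$

One divides by $\sqrt{y(1-y)}$ to reach our normalization. After rephasing the oscillators, the leading large $\mu$ Neumann coefficients [17] are $N^{r3}$ as above, together with

$$N^{rr'}=\frac{t_rt_{r'}}{4\pi\mu},\qquad N^{33}_{nn'}=-\frac{\pi s_ns_{n'}}\mu .$$

The prefactor reverses one mode number in one contraction, and multiplies that contraction by $v_i$ times the sum of its two values of $\omega/\mu\alpha$. As explained in [3], two kinds of terms contribute at order $\lambda'$.

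If all contractions are of type $N^{r3}$, the prefactor gives $-\frac{\lambda'}2\sum_av_aq_a^2$. Level matching says $\sum_aq_a=0$, so this equals $\frac{\lambda'}2\sum_{a<b}(v_a+v_b)q_aq_b$. The factors $q_aq_b$ cancel two denominators.

Otherwise there is one $N^{33}$ and one $N^{rr'}$, and the prefactor acts on either of them. This gives $-\frac{\lambda'}2(v_i+v_k)\delta_{ij}\delta_{kl}\,s_ns_{n'}t_rt_{r'}$.

The two contributions combine into the right side of (3.7), and the result is (4.10). The vertices thus agree for any number of impurities in all eight bosonic directions.

## 5. Conclusions

At one loop and fixed impurity number, the BMN limit of the full gauge theory is the string field theory (3.3). This holds at every finite $g_2$, and there are no vertices beyond the contact term $H_2$. The derivation has three further consequences.

First, the $Z_2$ symmetry of the pp wave holds to all genera. Let $\theta$ be the odd unitary map which exchanges the bosonic and fermionic halves of $\mathbb C^{2|2}$. Then $\Theta=\theta\otimes\dot\theta$ exchanges scalars with vectors. A graded exchange of two odd operators produces a sign, so $\Theta\otimes\Theta$ anticommutes with $\tau$. Also $(-1)^k$, with $k$ the number of strings, anticommutes with $K_a$ and $\mathcal V_{ab}$. Hence $(-1)^k\Theta^{\otimes M}$ commutes with $H(g)$. Each string vacuum is odd, which is the assignment found at order $g_2$ in [4].

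Second, the genus expansion converges in Euclidean time. The interaction has relative form bound zero for every complex $g$, so $H(g)$ is an entire family of type (B). By [15] (Sects. VII.4 and IX.2), $e^{-tH(g)}$ is an entire function of $g$ for $t>0$. Its power series converges in operator norm at every coupling.

Third, when $M=2$ the flavor operator $\tau$ commutes with $H(g)$. On its eigenspaces $\tau=\mp1$,

$$H(g)=\sum_a\big(\partial_a\pm\tfrac g2K_a\big)^\dagger\big(\partial_a\pm\tfrac g2K_a\big).$$

This is the perfect square of [7] at coupling $\pm g$. It is now obtained for all flavors and without an assumption on the inner product.

We have compared the fermionic part of (4.10) with SFT only through the two-impurity amplitudes of [5]. Its remaining components, and the general contact term, are gauge theory predictions for the string at large $\mu$. Higher orders in $\lambda'$, where a two-loop mismatch was noted in [7], are not addressed here.

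## APPENDIX: Bounds for lattice strings

We prove (4.1) and (4.2). Only levels up to $M$ occur, so the two-letter space is finite dimensional. For nonnegative operators on it, $O_1\le CO_2$ holds whenever $\ker O_2\subset\ker O_1$. Since $h^+$ vanishes below level two,

$$1-P\le h,\qquad h^+\le C(\nu_1\nu_2+c_1+c_2). \tag{A.1}$$

The key fact is that *a vector $\xi\in\ker h$ of level $n\ge2$ with $\nu_1\nu_2\xi=0$ is zero*. To prove it, write $\xi=p(E^{(1)}+E^{(2)})Z\otimes Z$, with $p$ homogeneous of degree $n$. The component of levels $(1,n-1)$ is $\sum_\alpha E_\alpha Z\otimes(\partial_\alpha p)(E)Z$. If it vanishes, Euler's identity gives $p(E)Z=0$. The components of levels $(n,0)$ and $(0,n)$ then vanish as well, and these are the only ones not covered by the hypothesis.

It follows that

$$c_1+c_2\le C(h+\nu_1\nu_2). \tag{A.2}$$

Let $q_{12}$ project on the vectors in the range of $\nu_1$ which are orthogonal to $\ker h$. Put $q_{21}=Pq_{12}P$. Then

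$$q_{12}\le\nu_1,\qquad q_{12}\le h,\qquad h^+\le C(q_{12}+q_{21}). \tag{A.3}$$

For the last inequality, suppose both projectors annihilate a vector of level at least two. That vector can be written both as $\xi+Z\otimes b$ and as $\xi'+b'\otimes Z$, with $\xi,\xi'\in\ker h$. The key fact gives $\xi=\xi'$. Hence $b=b'=0$, and the vector lies in $\ker h$.

Next fix $\sigma$, a loop of length $\ell\ge2$, and a unit vector $\psi\in V^{\otimes L}$. Sums now run over this loop, and we put $e=\sum_i\langle h_{i,i+1}\rangle$. For any two-letter projector $Q_{12}\le\nu_1$, define

$$R(d)^2=\sum_i\|Q_{i,i+d}\psi\|^2,\qquad1\le d\le\ell-1 .$$

We use the moving particle argument of lattice gas theory [18]. Since $Q_{i,k+1}=P_{k,k+1}Q_{ik}P_{k,k+1}$, the triangle inequality gives

$$|R(d+1)-R(d)|^2\le\sum_i\|\nu_i(1-P_{i+d,i+d+1})\psi\|^2 .$$

Summed over $d$, the right side is at most $2Me$, by $\sum_i\nu_i\le M$ and (A.1). Cauchy-Schwarz then gives

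$$|R(d)-R(d')|^2\le2M|d-d'|\,e. \tag{A.4}$$

First take $Q=\nu_1\nu_2$. Then $\sum_dR(d)^2\le M^2$. For any integer $1\le m<\ell$, some $d\le m$ therefore has $R(d)^2\le M^2/m$. By (A.4), $R(1)^2\le2M^2/m+4Mme$. With (A.2) this gives

$$\sum_i\langle c_i\rangle\le C(1/m+me).$$

If $\epsilon\ell\ge2$, choose $m=\lfloor\epsilon\ell/2\rfloor$. Otherwise, and for $\ell=1$, use $\sum_ic_i\le M$. In both cases

$$\ell\sum_i\langle c_i\rangle\le C(\epsilon^{-1}+\epsilon\ell^2e).$$

Summing over the at most $M$ loops which contain a letter other than $Z$, and then over $\sigma$, proves (4.1).

Next take $Q=q_{12}$. By (A.3), $R(1)^2$ and $R(\ell-1)^2$ are at most $e$. By (A.4), $R(d)^2\le C\min(d,\ell-d)\,e$. Let $d_{ij}$ be the distance from $i$ to $j$ along the loop. The last inequality in (A.3) gives

$$\sum_{0<d_{ij}\le\eta L}\frac L{d_{ij}}\,\langle h^+_{ij}\rangle\le C\eta L^2e. \tag{A.5}$$

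After the splitting $(ij)$, the shorter of the two new loops has length $d_{ij}$. Apply Cauchy-Schwarz to $\langle\Phi,W_\eta\Psi\rangle$ with the weights $d_{ij}/L$ and $L/d_{ij}$. By (A.5), the factor containing $\Psi$ is at most $C\eta\,\mathcal E(\Psi)$. By (A.1), the factor containing $\Phi$ is at most

$$\sum_{i\ne j}\Big\langle\Phi,\frac{\min(\ell_i,\ell_j)}L\,h^+_{ij}\,\Phi\Big\rangle\le C\Big(M^2\|\Phi\|^2+2\sum_i\langle\Phi,\ell_ic_i\Phi\rangle\Big).$$

Inserting (4.1) proves (4.2).
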